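\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title{Einstein nilpotent Lie groups without classification lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\LL}{\mathfrak{l}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}

\begin{document}
\maketitle

\begin{abstract}
Conti and Rossi found left-invariant Einstein metrics with scalar curvature
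$s\neq0$ and generic holonomy on a nilpotent Lie group of dimension $8$. They
showed that derivations with nonzero trace rule out $s\neq0$, and deduced that
there are no examples in dimension $\leq6$, nor nice examples in dimension $7$.

We prove these statements by hand, with no classification list and no computer.
The holonomy is read off from the Levi-Civita connection. In the nice case, the
Jacobi identity leads directly to a derivation with positive eigenvalues.
\end{abstract}

A nonabelian nilpotent Lie group has no left-invariant Riemannian Einstein
metric \cite{Milnor}. In indefinite signature such metrics exist, and Conti and
Rossi \cite{CR} discovered that their scalar curvature $s$ need not vanish. The
main result of \cite{CR} has three parts:
\begin{enumerate}
\item on a unimodular Lie algebra with zero Killing form, an Einstein metric
with $s\neq0$ forces all derivations to be traceless \cite[Theorem 4.1]{CR};
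\item a certain nice nilpotent Lie algebra of dimension $8$ has four Einstein
metrics with $s\neq0$, which have generic holonomy and are not locally
symmetric \cite[Theorem 5.2]{CR};
\item Einstein metrics are Ricci-flat on nilpotent Lie algebras of dimension
$\leq6$, and on nice nilpotent Lie algebras of dimension $7$
\cite[Theorems 4.3 and 5.5]{CR}.
\end{enumerate}
The word ``nice'' cannot be dropped from the third part \cite{FFS}.

In \cite{CR}, the first part comes from a symplectic description of the Ricci
operator; Boucetta and Tibssirte \cite{BT} later obtained it, for nilpotent Lie
algebras, by a direct computation. The Einstein equation in the second part was
recast in terms of the root matrix in \cite{CRnice}. The claims on holonomy and
local symmetry rest on a computation of the curvature tensor which is not
reproduced in \cite{CR}.

The third part is by far the heaviest. Its proof inspects the derivations of
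every Lie algebra in the lists of Magnin \cite{Magnin} and Gong \cite{Gong}, and
then uses a further classification to show that the eleven surviving entries are
not nice. A second proof in dimension $7$ inspects the computer-generated list of
nice Lie algebras \cite{CRlist}. The positive gradings in dimension $\leq6$
tabulated in \cite{MS} also rely on a classification.

\smallskip
In this paper we prove all three parts. Beyond basic facts on connections and
Lie algebras, we use two textbook formulae for the scalar curvature. In
Section~\ref{sec:scalar} the first part, for any unimodular Lie algebra, is
deduced from the fact that automorphisms preserve $s$. The variational idea is
classical \cite{Jensen} and is also present in \cite{CR}; we only take a shorter
route. In Section~\ref{sec:six} we treat dimension $\leq6$ by the usual method of
successive central extensions, stopping as soon as a grading appears.

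The new arguments are in the last two sections. In Section~\ref{sec:eight}, one
three-line computation gives all four metrics, and we determine their holonomy
without computing the curvature tensor. In Section~\ref{sec:seven} we show that
every nice nilpotent Lie algebra of dimension $\leq7$ has a positive diagonal
derivation. A few cases must be distinguished, but no Lie algebra has to be
identified. The symplectic picture and the eleven-entry table of \cite{CR} are
not needed, and we do not rederive them.

\section{Scalar curvature and derivations}
\label{sec:scalar}
In this section we recover the Ricci operator from the variation of $s$. A
\emph{metric} on a real Lie algebra $\g$ is a nondegenerate scalar product,
regarded as a left-invariant metric on the simply connected group. We write
$e^{ij}=e^i\wedge e^j$, and describe $\g$ by listing $(de^1,\dots,de^n)$.

We use the following two formulae \cite[Theorem 1.174 and Corollary 7.39]{Besse}.
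When a metric varies in the direction $h$,
\begin{equation}
\label{eqn:variation}
\dot s=-\langle\Ric,h\rangle+\dive(\dive h-d\Tr h).
\end{equation}
If $\g$ is nilpotent with Lie bracket $\mu\in\Lambda^2\g^*\otimes\g$, and
$\{e_i\}$ is orthonormal with $\langle e_i,e_i\rangle=\epsilon_i$, then
\begin{equation}
\label{eqn:scalar}
s=-\tfrac14\langle\mu,\mu\rangle,\qquad
\langle\mu,\mu\rangle=\sum_{i,j}\epsilon_i\epsilon_j
\langle[e_i,e_j],[e_i,e_j]\rangle.
\end{equation}
Both are rational identities in the coefficients of the metric and their
derivatives, so they hold in every signature.

\begin{lemma}
\label{lemma:variation}
Let $g$ be a metric on a unimodular Lie algebra $\g$, let $X\in\End\g$, and set
$g_t=g(e^{tX}\cdot,e^{tX}\cdot)$. Then
$\frac{d}{dt}\big|_{t=0}s(g_t)=-2\Tr(\ric\circ X)$.
\end{lemma}
\begin{proof}
The last term in \eqref{eqn:variation} is the divergence of a left-invariant
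vector field $v$, and $\dive v=\Tr(\nabla_v-\ad v)=0$. The first term is
$-2\Tr(\ric\circ X)$, since $h=g(X\cdot,\cdot)+g(\cdot,X\cdot)$.
\end{proof}

\begin{theorem}
\label{thm:obstruction}
If a unimodular Lie algebra has an Einstein metric with $s\neq0$, all its
derivations are traceless.
\end{theorem}
\begin{proof}
If $X$ is a derivation, the $e^{tX}$ are automorphisms, so $s(g_t)$ is constant.
With $\ric=\lambda\id$, the lemma gives $\lambda\Tr X=0$.
\end{proof}

For nilpotent $\g$, equation \eqref{eqn:scalar} gives
$s(g_t)=-\frac14\langle e^{tX}\mu,e^{tX}\mu\rangle$, where endomorphisms act on
$\mu$ in the natural way. Hence we recover the identity of \cite{Lauret,CR,BT},
\begin{equation}
\label{eqn:moment}
\Tr(\ric\circ X)=\tfrac14\langle X\mu,\mu\rangle,\qquad X\in\End\g.
\end{equation}

By \emph{weights} for a coframe $\{e^k\}$ we mean real numbers $w_k$ such that
$w_i+w_j=w_k$ whenever $e^{ij}$ occurs in $de^k$. Equivalently,
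$\diag(w_1,\dots,w_n)$ is a derivation. To exclude Einstein metrics with
$s\neq0$, it is enough to find weights with positive sum.

\section{Nonexistence in dimension at most six}
\label{sec:six}
In this section we find such weights in low dimensions. Let $V_j\subset\g^*$ be
the annihilator of the term $\g^j$ of the lower central series, where
$\g^1=[\g,\g]$. Thus $V_1=\ker d$ and $V_{j+1}=d^{-1}(\Lambda^2V_j)$. We build a
coframe by extending a basis of $V_1$ to $V_2$, then to $V_3$, and so on. The
differential of each new element is a closed $2$-form in the preceding ones. We
are free to rescale it, and to add to it the differentials of preceding elements.

\begin{theorem}
\label{thm:six}
A nonzero nilpotent Lie algebra of dimension $n\leq6$ has a derivation with
positive trace. In particular, its Einstein metrics are Ricci-flat.
\end{theorem}
\begin{proof}
If $V_2=\g^*$, give weight $1$ to $V_1$ and weight $2$ to a complement.
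Otherwise $\dim V_2\leq5$. Since $d$ embeds $V_2/V_1$ in $\Lambda^2V_1$, either
$\dim V_2/V_1=1$, or $\dim V_1=3$ and $\dim V_2=5$.

In the latter case $dV_2$ is a plane in $\Lambda^2\R^3$, so we can take
$de^4=e^{12}$, $de^5=e^{13}$. Then
\[de^6=e^1\wedge(ae^4+be^5)+pe^{24}+q(e^{25}+e^{34})+re^{35}+ce^{23}.\]
If $p=q=r=0$, use the weights $(1,2,2,3,3,4)$. If not, we can make $c=0$ by
adding a multiple of $e^2$ or $e^3$ to $e^4$ or $e^5$, and use $(1,1,1,2,2,3)$.

From now on let $V_2=V_1\oplus\R e^3$. For $\theta\in V_3\setminus V_2$ we have
$d\theta=\alpha\wedge e^3+\eta$, with $0\neq\alpha\in V_1$,
$\eta\in\Lambda^2V_1$ and $\alpha\wedge de^3=0$. So $de^3=e^{12}$ for suitable
$e^1,e^2\in V_1$, and $\theta\mapsto\alpha$ embeds $V_3/V_2$ in
$\Span{e^1,e^2}$. The remaining elements of a basis of $V_1$ will be called
\emph{extra}.

Suppose $\dim V_3/V_2=2$. There is at most one extra element $f$, and we can
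assume $de^4=e^{13}$, $de^5=e^{23}$ modulo $e^1\wedge f$ and $e^2\wedge f$. Give
$e^1,\dots,e^5$ the weights $(1,1,2,3,3)$, and $f$ the weight $2$. If there is no
$f$ and $n=6$, then $de^6$ can be taken in the span of $e^{14}$, $e^{25}$ and
$e^{15}+e^{24}$, so it has weight $4$.

Suppose $\dim V_3/V_2=1$. We can assume $de^4=e^{13}+\eta$ and, after adding a
closed form to $e^3$, that $\eta\in\Lambda^2V_1$ does not involve $e^1$. If
$V_3=\g^*$, use the weights $(1,2,3,4)$, with weight $2$ on the extra elements.
Otherwise there is at most one extra element.

\emph{One extra element $f$.} Then $\eta=ae^2\wedge f$, and we can assume
\[de^5=e^{14}+ae^3\wedge f+be^{23}+ce^2\wedge f+c'e^1\wedge f.\]
If $a\neq0$, replacing $f$ with $f-\frac bae^2$ removes $b$; so we can assume
$ab=0$. Replacing $e^4$ with $e^4+c'f$ then removes $c'$. If $a=0$, use
$(1,2,3,4,5)$ and give $f$ weight $3$. If $b=0$, use $(0,1,1,1,1)$ and give $f$
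weight $0$.

\emph{No extra element.} Then $\eta=0$, and we can assume
$de^5=e^{14}+ae^{23}$; the weights $(1,2,3,4,5)$ settle $n=5$. If $n=6$, then
modulo exact forms
\[de^6=pA+qB+rC,\qquad A=e^{25}-e^{34},\quad B=e^{15}+ae^{24},\quad C=e^{23},\]
and $A,B,C$ have weights $7,6,5$. The first five structure equations are
preserved by the substitutions
\[(e^2,e^5)\mapsto(e^2+te^1,\,e^5+ate^4),\qquad
(e^4,e^5)\mapsto(e^4+te^2,\,e^5+te^3).\]
Modulo exact forms, both fix $C$. The first sends $A$ to $A+tB-a^2t^2C$ and $B$
to $B-2a^2tC$; the second sends $A$ to $A+2tC$. So if $p\neq0$ we can remove $q$
and then $r$, and if $p=0\neq aq$ we can remove $r$. In the end $de^6$ is
homogeneous, unless $p=a=0$; in that case use $(1,3,4,5,6,7)$.
\end{proof}

\section{Einstein metrics in dimension eight}
\label{sec:eight}
In this section we treat the example of \cite{CR}. Given a basis of $\g$, we
write $ij\to k$ if $e^{ij}$ occurs in $de^k$, and call this a \emph{relation}
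with \emph{inputs} $i,j$ (unordered) and \emph{output} $k$. The basis is
\emph{nice} \cite{LW} if
\begin{itemize}
\item[(N1)] distinct relations have distinct pairs of inputs;
\item[(N2)] distinct relations with the same output have disjoint inputs.
\end{itemize}
The first part of the next lemma is well known \cite{Payne,LW,CRnice}. The second
is a basis-free form of the use of involutions in \cite{CRnice}.

\begin{lemma}
\label{lemma:ricci}
Let $g$ be a metric on a nilpotent Lie algebra.
\begin{itemize}
\item[(i)] Suppose $g=\sum g_ie^i\otimes e^i$ in a nice basis. To a relation with
$[e_i,e_j]=ce_k$ attach the number $x=c^2g_k/(g_ig_j)$. Then $\ric$ is diagonal,
and the eigenvalue of $2\ric$ on $e_h$ is the sum of the $x$ with output $h$
minus the sum of the $x$ with input $h$.
\item[(ii)] If $\tau$ is an isometric automorphism with $\tau^2=\id$, then
$g(\tau\cdot,\cdot)$ has the same Ricci operator as $g$.
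\end{itemize}
\end{lemma}
\begin{proof}
Apply \eqref{eqn:moment}. For (i), an off-diagonal elementary matrix $X$ changes
one index in each monomial of $\mu$ that it does not annihilate, so $X\mu$ is
orthogonal to $\mu$ by (N1) and (N2). Taking $X=e^h\otimes e_h$ gives the
eigenvalues. For (ii), the new metric replaces $\langle X\mu,\mu\rangle$ with
$\langle X\mu,\tau\mu\rangle$, and $\tau\mu=\mu$.
\end{proof}

We write $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$.

\begin{theorem}
\label{thm:eight}
On the nice nilpotent Lie algebra
\[(0,0,0,0,\;e^{12}+e^{34},\;e^{14}-e^{23},\;-e^{24}+e^{35}+e^{16},\;
-e^{13}+e^{26}+e^{45}),\]
for $\epsilon=\pm1$ the metrics
\begin{align*}
g_\epsilon&=\diag\bigl(1,\,1,\,\epsilon,\,\epsilon,\,-\tfrac73,\,
-\tfrac73\epsilon,\,\tfrac{98}{15}\epsilon,\,\tfrac{98}{15}\epsilon\bigr),\\
g'_\epsilon&=-e^1\odot e^2-\epsilon\,e^3\odot e^4
+\tfrac73(e^5\otimes e^5+\epsilon\,e^6\otimes e^6)
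+\tfrac{98}{15}\epsilon\,e^7\odot e^8
\end{align*}
are Einstein with $s=\frac{56}{15}$. None is locally symmetric. The holonomy
groups of $g_1,g_{-1},g'_1,g'_{-1}$ are $\SO_+(6,2)$, $\SO_+(3,5)$,
$\SO_+(5,3)$, $\SO_+(4,4)$.
\end{theorem}
\begin{proof}
\emph{The Einstein equation.} For the metric $\diag(1,1,1,1,u,u,v,v)$, the number
$x$ equals $u$ on the relations with output $5$ or $6$, equals $v$ on $24\to7$
and $13\to8$, and equals $v/u$ on the other four. So the eigenvalues of $2\ric$
on $e_1,\dots,e_4$, on $e_5,e_6$ and on $e_7,e_8$ are respectively
\[-2u-v-v/u,\qquad 2u-2v/u,\qquad v+2v/u.\]
For $u=-\frac73$ and $v=\frac{98}{15}$ they all equal $\frac{14}{15}$, which
settles $g_1$. The involutions $\rho=\diag(1,1,-1,-1,1,-1,-1,-1)$ and
\[\sigma\colon(e_1,\dots,e_8)\mapsto(-e_2,-e_1,-e_4,-e_3,-e_5,-e_6,e_8,e_7)\]
are automorphisms that preserve $g_{\pm1}$. Since $g_{-1}=g_1(\rho\cdot,\cdot)$
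and $g'_\epsilon=g_\epsilon(\sigma\cdot,\cdot)$, all four metrics have
$\ric=\frac7{15}\id$.

\emph{Reduction of the other claims.} Following Kostant and Nomizu (see
\cite[Chapter X]{KN}), consider the Lie algebra
$\LL\subset\so(\g)\cong\Lambda^2\g$ generated by the operators $\nabla_y$,
$y\in\g$. We show below that $\LL=\so(\g)$. In a left-invariant frame, parallel
transport along $\exp(ty)$ is $e^{-t\nabla_y}$, so $\LL$ normalizes the holonomy
algebra. The latter is nonzero because $s\neq0$, and $\so(\g)$ is simple; so the
holonomy algebra is $\so(\g)$.

Likewise, a parallel curvature tensor would be $\LL$-invariant. By Schur's lemma
the sectional curvature would then be constant, and nonzero. However, the Koszul
formula gives $\nabla_zz'=0$ for central $z,z'$, so the nondegenerate plane
$\Span{e_7,e_8}$ has curvature zero.

\emph{The connection.} Put
\[O=\Span{e_1,e_3},\quad E=\Span{e_2,e_4},\quad
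W=\Span{e_5,e_6},\quad Z=\Span{e_7,e_8}.\]
For $y\in O\oplus E=(\g^1)^\perp$, the Koszul formula reads
$2\nabla_y=\ad y-(\ad y)^*$. Hence $\nabla_{e_1},\dots,\nabla_{e_4}$ are
combinations, with nonzero coefficients, of the following bivectors:
\[\begin{array}{c|c|c|c}
\nabla_{e_1}& e_{2'}\wedge e_5,\ e_{4'}\wedge e_6& e_6\wedge e_7& e_{3'}\wedge e_8\\
\nabla_{e_2}& e_{1'}\wedge e_5,\ e_{3'}\wedge e_6& e_6\wedge e_8& e_{4'}\wedge e_7\\
\nabla_{e_3}& e_{4'}\wedge e_5,\ e_{2'}\wedge e_6& e_5\wedge e_7& e_{1'}\wedge e_8\\
\nabla_{e_4}& e_{3'}\wedge e_5,\ e_{1'}\wedge e_6& e_5\wedge e_8& e_{2'}\wedge e_7
\end{array}\]
Here $i\mapsto i'$ is the identity for $g_\epsilon$ and the permutation
$(12)(34)$ for $g'_\epsilon$. In each row the three parts lie either in
$E\wedge W$, $W\wedge Z$, $O\wedge Z$, or in $O\wedge W$, $W\wedge Z$,
$E\wedge Z$. We claim that each part belongs to $\LL$.

For $z\in Z$ the Koszul formula gives $2\nabla_zy=(y\hook dz^\flat)^\sharp$. So
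$\LL$ contains the operators $Jy=(y\hook de^7)^\sharp$ and
$Ky=(y\hook de^8)^\sharp$, which vanish on $Z$. Put $\kappa=\frac37$.

For $g'_\epsilon$, the images of $(e_1,\dots,e_6)$ are
\[J\colon(\epsilon\kappa e_6,\,\epsilon e_3,\,\kappa e_5,\,-e_1,\,\epsilon e_4,\,e_2),
\qquad
K\colon(\epsilon e_4,\,\epsilon\kappa e_6,\,-e_2,\,\kappa e_5,\,\epsilon e_3,\,e_1).\]
Thus $[K,J]=\epsilon(1+\kappa)\diag(1,-1,1,-1,0,0,0,0)$. The adjoint action of
this element of $\LL$ has distinct eigenvalues on the three parts of each row,
which proves the claim.

For $g_\epsilon$, the operator $J$ preserves $E$ and $O\oplus W$, with
$J^2=-\epsilon$ on $E$ and $J^2=\epsilon\kappa$ on $O\oplus W$. So $J=J_1+J_2$,
where $J_1$ is a nonzero multiple of $e_2\wedge e_4$, and $J_1,J_2$ are commuting
semisimple operators, one with real spectrum and the other with imaginary
spectrum. An eigenvalue of $\ad J$ determines its real and imaginary parts, so
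$\ad J_1$ is a polynomial in $\ad J$ and preserves $\LL$. Now $(\ad J_1)^2$ is a
nonzero multiple of the projection onto $E\wedge E^\perp$. This projection
therefore preserves $\LL$; by the symmetry $\sigma$, so does the projection onto
$O\wedge O^\perp$. These two projections separate the three parts of each row,
and again the claim follows.

\emph{Conclusion.} Put $U=W\oplus Z$. The second parts span $W\wedge Z$, which
generates $\so(U)$. The third parts give, for each $i\leq4$, a nonzero element of
$e_i\wedge U$ in $\LL$. Since $\so(U)$ acts irreducibly on $e_i\wedge U$, we
obtain $U^\perp\wedge U\subset\LL$, and this subspace generates $\so(\g)$.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:ricci} also verifies the Lorentzian example of
\cite[Example 5.3]{CR}, namely
\begin{multline*}
\bigl(0,0,\ 4\sqrt3e^{12},\ -\sqrt{5/2}\,e^{13},\ \sqrt{5/2}\,e^{23},\
3\sqrt{7/2}\,(e^{24}-e^{15}),\\
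\sqrt{21}e^{34}+2\sqrt3e^{25}+4\sqrt2e^{16},\
\sqrt{21}e^{35}+2\sqrt3e^{14}+4\sqrt2e^{26}\bigr)
\end{multline*}
with the metric $\diag(1,1,1,1,1,-1,1,1)$. The eigenvalues of $2\ric$ are
\begin{gather*}
-48-\tfrac52+\tfrac{63}2-12+32,\qquad 48-5-42,\qquad
\tfrac52+\tfrac{63}2-21-12,\\
-63+64,\qquad 21+12-32,
\end{gather*}
all equal to $1$. Changing the sign of the metrics, one obtains every indefinite
signature in dimension $8$.
\end{remark}

\section{Nonexistence on nice Lie algebras of dimension seven}
\label{sec:seven}
In this section we prove the last statement, in a slightly stronger form.

\begin{theorem}
\label{thm:seven}
A nice basis of a nilpotent Lie algebra of dimension $n\leq7$ admits positive
weights. In particular, every Einstein metric on such a Lie algebra is
Ricci-flat.
\end{theorem}

By (N1), the terms of the lower central series are spanned by basis elements. We
can therefore order the basis so that $ij\to k$ implies $i,j<k$. By (N2), each
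$de^k$ has at most three terms, and three only if $k=7$. We call the index $k$
\begin{itemize}
\item a \emph{generator} if $de^k=0$;
\item \emph{simple} if $de^k$ has exactly one term;
\item \emph{split} if $de^k$ has several terms, at least one of which is closed.
\end{itemize}
The point of the proof is that only split indices constrain the weights. That
the terms of $d(de^k)$ must cancel each other is the basic combinatorial fact
about nice bases, and is also exploited in \cite{CRlist}.

\begin{lemma}
\label{lemma:closed}
If $e^{ij}$ is closed and $i<j$, then $i$ is a generator, and $j$ is either a
generator or a simple index with $de^j$ divisible by $e^i$.
\end{lemma}
\begin{proof}
Neither $de^i$ nor $de^j$ involves $e^j$. So $de^i\wedge e^j=e^i\wedge de^j$
forces $de^i=0$ and $e^i\wedge de^j=0$. By (N2), $de^j$ has at most one term.
\end{proof}

The differential of a simple index is itself a closed monomial, so the lemma can
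be iterated. It shows that the closed monomials form \emph{chains}
\[e^x\wedge e^{y_1},\quad e^x\wedge e^{y_2},\quad\dots,\]
one for each ordered pair $(x,y)$ of distinct generators; here $y_1=y$, and
$y_{m+1}$ is simple with $xy_m\to y_{m+1}$. Weights on the generators determine
weights on the simple indices, and $e^x\wedge e^{y_m}$ receives the weight
$mw_x+w_y$.

\begin{lemma}
\label{lemma:allclosed}
If $de^k$ has only closed terms for every split $k$, there are positive weights.
\end{lemma}
\begin{proof}
It suffices to choose positive weights on the generators so that, for each split
$k$, the terms of $de^k$ have the same weight. Indeed, suppose by induction that
$w_1,\dots,w_{k-1}$ are weights, and that $de^k$ has several terms, none closed.
Each homogeneous component of $de^k$ is closed, so it has at least two terms. As
there are at most three terms, $de^k$ is homogeneous, and this defines $w_k>0$.
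If there is no split index, any choice works.

\emph{One split index $k$.} For each term $e^x\wedge e^{y_m}$ of $de^k$ with
$m\geq2$, impose $w_x=(1-w_y)/m$; by (N2), these indices $x$ are distinct and
occur in no other term. Give weight $\frac12$ to all other generators. This is the
fixed point equation of a contraction of a cube with side $[0,\frac12]$. Its
solution is positive, and gives weight $1$ to every term of $de^k$.

\emph{Several split indices.} At most five indices are generators or simple. By
Lemma~\ref{lemma:closed} and (N2), each split index has exactly two terms, and so
imposes one equation. By (N1) these terms are distinct and each is the last of its
chain. Hence there are at least four chains, and at least three generators. If no
index is simple, give all generators weight $1$. Otherwise there is a simple $j$
with $xy\to j$ for generators $x,y$, and three possibilities remain. We list the
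last monomials of the chains, writing $xj$ for $e^x\wedge e^j$; each equation
compares two of them with disjoint indices.
\begin{itemize}
\item The only simple index is $j$; the other generators are $z$ and possibly
$u$. The list is $xj,yj,xz,yz,xu,yu,zu$. Set $w_x=w_y=1$. Without $u$, the only
possible equation is $w_z=2$. With $u$, there are two split indices, and any two
of the possible equations
\[w_z=2,\qquad w_u=2,\qquad w_z=w_u,\qquad w_z+w_u=3\]
have a positive solution.
\item The generators are $x,y,z$, and there is a second simple index $h$ with
$xj\to h$. The list is $xh,yj,xz,yz$, so the two equations compare $xh$ with $yz$
and $yj$ with $xz$. Take $(w_x,w_y,w_z)=(2,3,6)$.
\item The generators are $x,y,z$, and there is a second simple index $h$ with
$xz\to h$. The list is $yz,xj,zh,yj,xh$, and the disjoint pairs are the
cyclically consecutive ones. The two equations leave out one monomial. Take
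$(w_x,w_y,w_z)=(1,1,1)$ if it is $yz$, $(1,2,2)$ if it is $xj$ or $xh$,
$(2,3,4)$ if it is $zh$, and $(2,4,3)$ if it is $yj$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lemma:threeterms}
If $de^k$ has a nonclosed term for some split $k$, there are positive weights.
\end{lemma}
\begin{proof}
Since $de^k$ is closed, it has two nonclosed terms besides the closed one. So
$k=7$, and the three terms divide $\{1,\dots,6\}$ into pairs $\{i,\bar i\}$. Let
$\{c,\bar c\}$ be the pair of the closed term, and let $\omega$ be the sum of the
other two terms; then $d\omega=0$. Call a relation with output $r\leq6$
\emph{degenerate} if $\bar r$ is one of its inputs. By Lemma~\ref{lemma:closed},
relations with output $c$ or $\bar c$ are degenerate.

\emph{Nondegenerate relations.} By (N1), the two inputs and the output of such a
relation lie in three different pairs. So it has the form $pz\to\bar q$ with
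$z\in\{c,\bar c\}$. It contributes $e^p\wedge e^z\wedge e^q$ to $d\omega$, and
only a relation $qz\to\bar p$ can cancel this. The terms of $\omega$ are not
closed, so one such couple exists. We name the indices so that it is
\begin{equation}
\label{eqn:couple}
ac\to\bar b,\qquad bc\to\bar a;\qquad\text{thus }a,c<\bar b
\text{ and }b,c<\bar a.
\end{equation}

There is no other couple $pz\to\bar q$, $qz\to\bar p$. Indeed, $(p,q)=(a,b)$
forces $z=c$ by (N2), and $(p,q)=(\bar a,\bar b)$ contradicts $b<\bar a$. Up to
exchanging $a$ and $b$, there remains $(p,q)=(a,\bar b)$, where $z=\bar c$ by
(N1). Then $\omega(Pe_a,Qe_a)\neq0$, where $P=\ad e_c$ and $Q=\ad e_{\bar c}$.
But $P$ and $Q$ commute, as $e_7$ is central. They are also skew for $\omega$,
because $\omega$ is closed and has $e_c,e_{\bar c}$ in its kernel. This gives the
contradiction
\[\omega(Pe_a,Qe_a)=-\omega(e_a,PQe_a)=\omega(Qe_a,Pe_a)=-\omega(Pe_a,Qe_a).\]

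\emph{Degenerate relations.} From now on $\{i,j,k\}=\{a,b,c\}$, and we call these
three indices unbarred. In a relation $pi\to\bar i$ the index $p$ is barred; this
follows from \eqref{eqn:couple}, by (N1) if $i=c$ and by (N2) otherwise.

In a relation $p\bar k\to k$ the index $p$ is unbarred. For $k=c$ this holds
because $c<\bar a,\bar b$. For $k\in\{a,b\}$, all relations with output $k$ have
the input $\bar k$, so $k$ is simple and $e^p\wedge e^{\bar k}$ is closed. By
Lemma~\ref{lemma:closed}, $p$ is then an input of the relation in
\eqref{eqn:couple} with output $\bar k$.

\emph{The weights.} Given $w_a,w_b,w_c>0$, set
\[w_7=w_a+w_b+w_c,\qquad w_{\bar i}=w_7-w_i>0.\]
This takes care of \eqref{eqn:couple} and of the relations with output $7$. The
degenerate relations are of two types, and impose
\[\text{(A)}\quad i\bar k\to\bar i\colon\ w_k=2w_i;\qquad\qquad
\text{(B)}\quad i\bar k\to k\colon\ w_k=2w_i+w_j.\]
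Draw an arrow $i\Rightarrow k$ for each relation of type (A). At most one arrow
leaves each vertex, by (N2), and there is no directed cycle, because
$i\Rightarrow k$ implies $\bar k<\bar i$. So the arrows form a forest, and the
equations (A) have a positive solution.

Suppose there is exactly one relation $i\bar k\to k$ of type (B). No arrow leaves
$k$, since $\bar k<k$, and $i\Rightarrow k$ is excluded by (N1). Given
$w_k=2w_i+w_j$, the arrows $i\Rightarrow j$ and $j\Rightarrow k$ both mean
$w_j=2w_i$. The remaining arrow $j\Rightarrow i$ means $w_i=2w_j$, and it cannot
occur together with either of them. Again there is a positive solution.

Finally, there cannot be two relations of type (B). By (N2) their outputs would
be distinct. They cannot be $a$ and $b$, as this would give
$\bar a<a<\bar b<b<\bar a$. If they are, say, $b$ and $c$, then
$\bar c<c<\bar b<b$, and the relation with output $c$ is $a\bar c\to c$. None of
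the relations found above has inputs $a,b$. One with inputs $b,\bar c$ would have
output $\bar b$ or $c$, both smaller than $b$. So $e_b$ commutes with $e_a$ and
$e_{\bar c}$, hence with $e_c$, contradicting \eqref{eqn:couple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Lemmas~\ref{lemma:allclosed} and~\ref{lemma:threeterms} provide positive weights,
hence a derivation with positive trace, and Theorem~\ref{thm:obstruction}
applies.
\end{proof}

\end{document}
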